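# Symmetries, conservation laws and Hamiltonian structures of no-slip drift flux models with a general pressure law

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider $r+1\ge2$ phases moving with a common velocity $u$. Let $\rho=1/v$ be the total density and $s=(s^1,\dots,s^r)$ the mass fractions. The no-slip drift flux model is
$$\rho_t+(\rho u)_x=0,\qquad \rho(u_t+uu_x)+p_x=0,\qquad \rho(s_t+us_x)=0,\qquad p=P(v,s).\tag{1}$$
For $r=1$ this is also non-isentropic gas dynamics.

**Known results.** Opanasenko, Bihlo, Popovych and Sergyeyev [1] found all generalized symmetries, cosymmetries and local conservation laws of (1) in the single case $r=1$, $P=1/v$, by reduction to the Klein–Gordon equation [2]. They also found a family of first-order Hamiltonian operators. Opanasenko and Popovych [3] later gave nonlocal prolongations of two further Hamiltonian operators $\mathfrak H^2,\mathfrak H^3$ of the $(\rho,u)$-subsystem, noting that no local prolongations were known.

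For $r=1$ and general $P$, the point symmetries are classical [4], and Meshkov and Mikhalyaev [5] determined the equations of state with an infinite Lie–Bäcklund algebra. I know [5] only from its abstract, and I claim no novelty for the statements on symmetries when $r=1$. The individual conservation laws in Theorem 1 below are known (cf. [6]), as are higher-order structures of the two-component barotropic system [7]. Shevyakov [8] recently gave a classification at all orders for the three-dimensional incompressible Euler equations.

**What is new.** We allow any number of phases and any genuinely nonlinear pressure law, with no bound on the differential order. Call the law *separable* if it can be written as $v=V_0(p)+\phi(s)$.

- Theorem 1 lists all conservation laws, cosymmetries and symmetries for every non-separable law.
- Theorem 2 shows that the local Hamiltonian structure is then unique, under a rank condition that is automatic for two phases.
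- Theorem 3 reduces the three classification problems for separable laws to problems without $s$. It extends the three classifications of [1] to any number of phases.
- Theorem 4 classifies the local Hamiltonian structures of all orders for the model of [1]. In particular, $\mathfrak H^2$ and $\mathfrak H^3$ have no local prolongations.

Laws with $P_{vv}=0$ are not treated. For a general separable law, Theorem 3 is a reduction and not an explicit list.

## 2. Setting

All objects are smooth germs at a point of the infinite prolongation of (1) where $s^1_x\ne0$. We assume $P_v<0$ and $P_{vv}\neq0$. Write
$$v=V(p,s),\qquad c=(-V_p)^{-1/2},\qquad K=c^2V=-vP_v,\qquad e_v=-P .$$
Here $V,c,K$ are functions of $(p,s)$, while $P,e$ are functions of $(v,s)$. Thus $c_p\ne0$ and $P_s=c^2V_s$. The law is separable exactly when $c_s\equiv0$.

As in [1], we use the commuting derivations $T=D_t+uD_x$ and $X=vD_x$. For a field $f$, put $f_j=X^jf$. Then
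$$Tu=-p_1,\quad Tv=u_1,\quad Tp=-c^2u_1,\quad Ts=0,\quad Tx=u,\quad Xx=v.$$
Let $\mathcal F$ be the ring of functions of finitely many of the coordinates $t,x,u_j,p_j,s_j$ $(j\ge0)$. Let $\mathcal I$ be the subring of functions of the $s_j$ alone. The *acoustic order* of a function is the largest $j$ for which it depends on $u_j$ or $p_j$. Its *$s$-order* is defined likewise. Put
$$L=T^2-X\circ c^2X .$$

**Lemma 1.** *If $Tf$ has acoustic order at most $0$, then $f$ is independent of all $u_j,p_j$, and so $Tf=f_t+uf_x$ is independent of $p$. In particular, $\ker T=\mathcal I$.*

*Proof.* If $f$ has acoustic order $k\ge0$, the coefficients of $p_{k+1}$ and $u_{k+1}$ in $Tf$ are $-f_{u_k}$ and $-c^2f_{p_k}$. ∎

**Cosymmetries.** These are the solutions $(\lambda,Q,\mu)$ of the adjoint linearization of (1):
$$T\lambda=-Qp_1-KXQ,\qquad X\lambda=-vTQ+Qu_1+\mu\cdot s_1,\qquad T\mu=-P_sXQ.\tag{2}$$
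The first and third equations, together with $p_1=-c^2v_1+P_s\cdot s_1$, give
$$T(X\lambda+vTQ-Qu_1-\mu\cdot s_1)=vLQ.\tag{3}$$
Hence $LQ=0$ for every cosymmetry. Call a cosymmetry *material* if $Q=0$. This means that $\lambda,\mu^\alpha\in\mathcal I$ and $X\lambda=\mu\cdot s_1$.

**Conservation laws.** The current $(\rho A,\rho uA-B)$ is conserved if and only if $TA=XB$. We denote it by $(A,B)$. The trivial currents are $(Xf,Tf)$. Call the laws $(A,0)$ with $A\in\mathcal I$ *material*.

The variational gradient of a conserved density $\rho A$ with respect to $(\rho,u,s)$ is $(\lambda,\rho Q,\rho\mu)$, where $(\lambda,Q,\mu)$ is a cosymmetry, the *characteristic* of the law. In particular, $Q=\mathsf E_uA:=\sum_j(-X)^jA_{u_j}$.

**Symmetries.** These are the solutions $(U,W,\Sigma)=(\delta u,\delta v,\delta s)$ of
$$T\Sigma+\rho Us_1=0,\quad TW-XU+\rho(Uv_1-Wu_1)=0,\quad TU+X\delta p+\rho(Uu_1+Wp_1)=0,$$
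where $\delta p=-c^2(W-V_s\cdot\Sigma)$. For $\xi=-v\Sigma^1/s^1_1$, the first equation gives $\rho U=T(\rho\xi)$. So every symmetry has the form
$$U=T\xi-\xi u_x,\qquad W=X\xi+\nu v-\xi v_x,\qquad \Sigma=\Omega-\xi s_x.\tag{4}$$
Substitution of (4) turns the three equations into $T\Omega=0$, $T\nu=0$ and
$$L\xi=X\big(c^2(\nu V-V_s\cdot\Omega)\big)-\nu p_1.\tag{5}$$
Thus symmetries are the triples $(\xi,\nu,\Omega)\in\mathcal F\times\mathcal I\times\mathcal I^r$ satisfying (5), modulo the *trivial* triples $(\zeta v,-X\zeta,\zeta s_1)$ with $\zeta\in\ker T$. Call a symmetry *material* if it has the form
$$(\eta,0,\Omega),\qquad \eta\in\mathcal I,\quad V_s\cdot\Omega=X\eta .$$

**Noether operators.** We use the approach of [9]. Let $\mathcal M$ be the free $\mathcal F$-module on the symbols $X^j\lambda,X^jQ,X^j\mu^\alpha$, with $T$ acting through (2). A Noether operator is a solution of the linearized system with values in $\mathcal M$. The derivation of (4)–(5) is linear, so it also applies in $\mathcal M$, with $\ker T|_{\mathcal M}$ in place of $\mathcal I$.

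A *Hamiltonian structure* is a skew-adjoint Noether operator that satisfies the Jacobi identity. This includes every time-independent Hamiltonian operator for which (1) is a Hamiltonian system. The triple $(Q,0,0)$ is the standard structure $\mathfrak H$ of Morrison and Greene [10]:
$$\delta\rho=-D_x(\rho Q),\qquad \delta u=-D_x\lambda+\mu\cdot s_x,\qquad \delta s=-Qs_x .$$

## 3. Results

Call the law *cubic* if $P=p_*+S(s)v^{-3}$ with $p_*$ constant, that is, if $K=3(p-p_*)$.

**Theorem 1.** *Suppose $c_s\ne0$.*

*(a) Modulo material laws, the conservation laws have the basis*
$$A=u,\qquad A=tu-x,\qquad A=\tfrac12u^2+e,$$
*except that a cubic law has two further basis elements,*
$$A=xu-2t\varepsilon,\qquad A=txu-t^2\varepsilon-\tfrac12x^2,\qquad\text{where } \varepsilon=\tfrac12u^2+\tfrac12(p-p_*)v .$$

*(b) Every cosymmetry is a material one plus the characteristic of a linear combination of these laws.*

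*(c) The symmetries are spanned by the time translation $(u,0,0)$, the boost $(t,0,0)$, the dilation $(x-tu,-1,0)$, the projective symmetry $(tx-t^2u,0,0)$ if the law is cubic, and the triples*
$$\Big(\tfrac{k_1+k_2}2x+\eta,\ \tfrac{k_1-k_2}2,\ \Omega\Big)\quad\text{with}\quad (k_2p+k_3)V_p+V_s\cdot\Omega=k_1V+X\eta,\tag{6}$$
*where $k_i\in\mathbb R$ and $\eta,\Omega^\alpha\in\mathcal I$. Near a generic point, each symmetry is the sum of a point symmetry and a material one.*

**Theorem 2.** *Suppose $c_s\neq0$, and suppose that the $r$ functions $p\mapsto V_{ps^\alpha}$ have linearly independent germs at the base point (this is automatic if $r=1$). Then all symmetries are point symmetries, and every Noether operator is a constant multiple of $\mathfrak H$.*

For example, take two isothermal phases with $p=\alpha_1\rho^1+\alpha_2\rho^2$ and $\alpha_1\ne\alpha_2$. Then $V=\alpha(s)/p$ with $\alpha'\ne0$. There are exactly three independent conservation laws modulo material ones, six independent symmetries, and one Hamiltonian structure up to scale. The model of [1] is the exceptional case $\alpha_1=\alpha_2$.

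Let $\mathcal B\subset\mathcal F$ consist of the functions independent of all $s_j$. Let $\mathcal B'\subset\mathcal B$ consist of those also independent of $x$.

**Theorem 3.** *Let $V=V_0(p)+\phi(s)$, where either $\phi\equiv0$ or $\phi_s\ne0$.*

*(a) We have $\ker L\subset\mathcal B$. If $\phi_s\neq0$, then $\ker L\subset\mathcal B'$.*

*(b) If $\phi\equiv0$, the conservation laws are spanned by the material ones and those with $A,B\in\mathcal B$. If $\phi_s\ne0$, they are spanned by the material ones, $(tu-x,-tp)$, and those with $A,B\in\mathcal B'$. In both cases the quotient by the material laws is infinite-dimensional.*

*(c) A function $Q\in\ker L$ is the second component of a cosymmetry if and only if $Qp_1+c^2V_0XQ\in T\mathcal B$ and, when $\phi_s\ne0$, also $c^2XQ\in T\mathcal B$.*

*(d) Modulo material symmetries and the dilation, the symmetries for $\phi\equiv0$ are the triples $(\xi,0,0)$ with $\xi\in\ker L$. For $\phi_s\ne0$ they are the triples $(\xi^0-x(k_1V_0+k_2),\,k_1\phi,\,\Omega)$, where $k_i\in\mathbb R$, $\phi_s\cdot\Omega=k_1\phi^2-k_2\phi-k_3$, and $\xi^0\in\mathcal B'$ solves*
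$$L\xi^0=X\big(k_1u^2-k_2p+c^2(k_3-k_2V_0-k_1V_0^2)\big).$$

So the quotients by the material objects do not depend on $r$. For $V=1/p$ they are therefore the ones listed in [1].

For the last theorem, let $V=1/p$ and assume $p_1^2\ne p^2u_1^2$. Then $y=(\ln p+u)/4$ and $z=(\ln p-u)/4$ can serve as independent variables. Let $D_y,D_z$ be the corresponding total derivatives, and put
$$Y=D_y+1,\qquad \bar Y=D_z+1,\qquad J=yY-z\bar Y .$$
We will see that $L$ is a nonvanishing function times $Y\bar Y-1$. Let $\mathcal U$ be the algebra generated by $Y,\bar Y,J$ modulo $Y\bar Y=1$. It has the basis $J^kY^l$ with $k\ge0$, $l\in\mathbb Z$. Let $*$ be its anti-involution defined by $Y^*=-Y$ and $J^*=-J$.

**Theorem 4.** *Let $V=1/p$ and let $r\ge1$ be arbitrary.*

*(a) The Noether operators are exactly the triples $\mathfrak N_{R,\mathsf P}=(RQ,0,\mathsf P\mu)$, where $R\in\mathcal U$ and $\mathsf P$ is an $r\times r$ matrix differential operator in $X$ with coefficients in $\mathcal I$. The pair $(R,\mathsf P)$ is unique.*

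*(b) $\mathfrak N_{R,\mathsf P}$ is a Hamiltonian structure if and only if $R^*=R$ and $\mathsf P$ is a Hamiltonian operator in the fields $s$, with $X$ as the total derivative.*

*(c) For such a structure, (1) has a local Hamiltonian near a generic point if and only if $R\ne0$.*

The family in [1] corresponds to constant $R$ and $\mathsf P=\Theta(s)X+\frac12\Theta'(s)s_1$. Taking $R=Y^{2k}$ gives structures of arbitrarily high order.

Every $\mathfrak N_{R,\mathsf P}$ annihilates the gradient of the mass $\int\rho\,dx$. The operators $\mathfrak H^2,\mathfrak H^3$ of [3] send this gradient to nonzero multiples of the $x$- and $t$-translations. Hence they have no local prolongation of any order.

## 4. A resonance obstruction

In this section $c_s\ne0$. Put $D_\pm=T\pm cX$ and, for $j\ge1$,
$$a_j=X^{j-1}(u_1+p_1/c),\qquad b_j=X^{j-1}(u_1-p_1/c).$$
In this section we use $a_j,b_j$ as coordinates in place of $u_j,p_j$ for $j\ge1$. Replacing $c$ by $-c$ exchanges $D_+$ with $D_-$ and $a$ with $b$, so each statement has a mirror image.

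With $\kappa=cc_p/2\neq0$ and $\sigma=c_s\cdot s_1$, direct differentiation gives
$$D_+u=cb_1,\quad D_+p=-c^2b_1,\quad Xc=\kappa(a_1-b_1)+\sigma,\quad D_+c=c(\sigma-2\kappa b_1),$$
$$D_+a_1=-\kappa a_1(a_1-b_1)-\tfrac12\sigma(3a_1+b_1),\qquad D_+a_{j+1}=XD_+a_j-(Xc)a_{j+1}.\tag{7}$$

Give $a_j,b_j,s_j$ weight $j$, and give $t,x,u,p,s$ weight $0$. Let $\mathcal P=\bigoplus\mathcal P_k$ be the graded ring of polynomials in the variables of positive weight, with coefficients smooth in $(p,s)$. Let $\mathfrak m$ be the ideal generated by these variables. Induction on (7) gives the following facts.

- **(i)** $D_+a_j$ and $D_-b_j$ lie in $\mathcal P_{j+1}\cap\mathfrak m^2$. In particular, they involve only variables of weight at most $j$.
- **(ii)** $\partial(D_+a_j)/\partial a_j=D_+c/(2c)-(j+1)Xc$.
- **(iii)** The quadratic terms of $D_+a_n$ of the type $b_is^\alpha_j$ sum to $-\frac12\sum_{i=1}^n\binom{n-1}{i-1}b_i\,c_s\cdot s_{n+1-i}$.

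The term $\sigma b_1$ in (7) is the resonant reflection of sound off an entropy wave, studied by Majda and Rosales [11]. We turn it into an obstruction at all orders using iterated commutators, as in the method of characteristic Lie algebras.

**Lemma 2.** *If $k\ne0$ is a constant and $D_+g=k(Xc)g$, then $g=0$.*

*Proof.* Suppose not, and restrict to an open set where $g\ne0$. Put $f=\ln|g|$ and $D=c^{-1}D_+$. Then
$$Df=h:=kc^{-1}Xc\in\mathcal P_1 .$$
By (i), for $j\ge1$ we have
$$Da_j\equiv0,\qquad Db_j\equiv2b_{j+1},\qquad Ds_j\equiv s_{j+1}\pmod{\mathfrak m^2}.\tag{8}$$

Let $n$ be the largest weight of a variable on which $f$ depends. We have $n\ge1$, since otherwise $Df$ would not contain $a_1$, whereas $h$ does. The coefficients of $b_{n+1}$ and $s_{n+1}$ in $Df=h$ give $f_{b_n}=0$ and $f_{s_n}=0$. We obtain a contradiction by showing that $f_{a_n}=0$ as well.

Fix $\alpha$ with $c_{s^\alpha}\ne0$. If $n=1$, the coefficient of $b_1s^\alpha_1$ gives $c_{s^\alpha}f_{a_1}=0$, and we are done. Let $n\ge2$, and define vector fields
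$$\mathsf B_n=\partial_{b_n},\quad \mathsf S_n=\partial_{s^\alpha_n},\quad \mathsf B_{i-1}=[\mathsf B_i,D],\quad \mathsf S_{i-1}=[\mathsf S_i,D]\qquad(1\le i\le n).$$
By descending induction, $\mathsf B_i$ and $\mathsf S_i$ kill $t,x$ and map every other coordinate of weight $j$ into $\mathcal P_{j-i}$, which is zero for $j<i$. For $i\ge2$ they therefore kill $h$. It follows that $\mathsf B_if=\mathsf S_if=0$ for $1\le i\le n$.

The field $\mathsf C=[\mathsf B_1,\mathsf S_{n-1}]$ thus kills $f$. It also kills all coordinates of weight less than $n$. Hence
$$(\mathsf Ca_n)f_{a_n}=0,$$
and it remains to show that $\mathsf Ca_n\ne0$.

For $1\le i\le n$, put $q_i=\mathsf B_i\mathsf S_{n+1-i}Da_n\in\mathcal P_0$. Since $Da_n\in\mathfrak m^2$, the commutator $[\mathsf B_i,\mathsf S_{n+1-i}]$ maps it into $\mathfrak m\cap\mathcal P_0=0$. So the order of the two fields in $q_i$ is immaterial. Commute $D$ to the left in each of the two orders and use $\mathcal P_{-1}=0$. This gives
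$$q_i=(\mathsf B_i\mathsf S_{n-i}+\mathsf B_{i-1}\mathsf S_{n+1-i})a_n=(\mathsf S_{n-i}\mathsf B_i+\mathsf S_{n+1-i}\mathsf B_{i-1})a_n .$$
Now $\mathsf S_na_n=\mathsf B_na_n=0$. The first expression gives $q_1=\mathsf B_1\mathsf S_{n-1}a_n$. The second telescopes to $\sum_{i=2}^n(-1)^iq_i=\mathsf S_{n-1}\mathsf B_1a_n$. Therefore
$$\mathsf Ca_n=\sum_{i=1}^n(-1)^{i-1}q_i .$$

If $w$ is a coordinate of weight $i$ with $1\le i<n$, then $\mathsf B_iw=\mathsf B_{i+1}Dw$, and likewise for $\mathsf S_i$. By (8), we get $\mathsf B_ib_i=2^{n-i}$ and $\mathsf S_is_i^\alpha=1$, and each of these fields kills all other coordinates of weight $i$. Only the terms in (iii) therefore contribute to $q_i$, and
$$\mathsf Ca_n=-\frac{c_{s^\alpha}}{2c}\sum_{i=1}^n\binom{n-1}{i-1}(-1)^{i-1}2^{n-i}=-\frac{c_{s^\alpha}}{2c}\neq0.\qquad∎$$

**Lemma 3.** *If $L\xi$ has acoustic order at most $1$, then $\xi$ has acoustic order at most $0$.*

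*Proof.* Suppose $\xi$ has acoustic order $n\ge1$, and put $g=\xi_{a_n}$. We have $L=D_+D_-+(D_-c)X$. By (i), $D_-\xi=-2cg\,a_{n+1}$ plus terms of acoustic order at most $n$. Applying $D_+$ to the latter terms does not produce $a_{n+1}$. Using (ii) and $D_-c=D_+c-2cXc$, we get
$$0=\partial(L\xi)/\partial a_{n+1}=-2D_+(cg)+2(n+1)(Xc)\,cg.\tag{9}$$
Lemma 2 gives $\xi_{a_n}=0$. The mirror argument gives $\xi_{b_n}=0$, a contradiction. ∎

## 5. Proof of Theorem 1

We return to the coordinates $u_j,p_j$. Put $T_0=\partial_t+u\partial_x$ and $X_0=V\partial_x+\sum_j s_{j+1}\cdot\partial_{s_j}$. For any pressure law and any $\xi$ of acoustic order at most $0$, expansion gives
$$\begin{aligned}L\xi={}&(p_1^2-c^2u_1^2)\big(\xi_{uu}-(c^2\xi_p)_p\big)-2c^2u_1(T_0\xi_p+X_0\xi_u)\\&-p_1\big(\xi_x+2T_0\xi_u+(c^2X_0\xi)_p+X_0(c^2\xi_p)\big)+T_0^2\xi-X_0(c^2X_0\xi).\end{aligned}\tag{10}$$

**Lemma 4.** *Let $c_s\ne0$. Then $\ker L$ is spanned by $1,t,u$, together with $Q_4=x-\frac{\gamma+1}2tu$ if $K=\gamma p+\mathrm{const}$ with $\gamma$ constant, and $Q_5=tx-t^2u$ if moreover $\gamma=3$.*

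*Proof.* By Lemma 3, formula (10) applies to $Q\in\ker L$. If $Q$ had $s$-order $N\ge0$, the coefficient $-c^2Q_{s_N}$ of $s_{N+2}$ would be nonzero. So $Q=Q(t,x,u,p)$.

The coefficients of $p_1s_1$, $p_1^2$ and $u_1$ give in turn $Q_p=0$, $Q_{uu}=0$ and $Q_{ux}=0$. Thus $Q=g(t)u+h(t,x)$. The remaining equations are
$$h_{xx}=h_{tt}=0,\qquad g''=-2h_{tx},\qquad h_xK_s=0,\qquad 2g'=-(1+K_p)h_x .$$
If $h_x\equiv0$, then $Q\in\langle1,t,u\rangle$. Otherwise $K=\gamma p+\mathrm{const}$ and $(\gamma-3)h_{tx}=0$, which gives the list. ∎

Note that $\gamma\ne-1$, because $K_p=2cc_pV-1$.

**Lemma 5.** *A conservation law with $Q=0$ is material.*

*Proof.* Use the coordinates $t,x_j,u_j,s_j$, where $x_j=X^jx$. In them, $X$ is an ordinary total derivative and $Tx_j=u_j$.

Let $w$ be $u$ or $x$, and suppose $\mathsf E_wA=0$. If $A$ has order $k\ge1$ in $w$, the coefficient of $w_{2k}$ shows that $A$ is affine in $w_k$. Subtracting $X\int A_{w_k}dw_{k-1}$ then lowers the order. Hence, modulo $X\mathcal F$, the function $A$ is independent of all $w_j$.

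Apply this with $w=u$. Then $TA=A_t+\sum A_{x_j}u_j$, so $\mathsf E_xA=\mathsf E_uTA=\mathsf E_uXB=0$. Apply it again with $w=x$. Now $A$ depends only on $t$ and the $s_j$. Since $XB=A_t$, so does $B$. Subtracting the trivial current with $f=\int B\,dt$ gives $B=0$, and then $A\in\mathcal I$. ∎

**Parts (a) and (b).** The five listed densities have the respective fluxes
$$B=-p,\quad -tp,\quad -pu,\quad (p-p_*)(2tu-x),\quad (p-p_*)(t^2u-tx).$$
Their characteristics have $Q=1,t,u,Q_4,Q_5$, with $\gamma=3$ in the last two cases. By Lemmas 4 and 5, it remains to exclude a cosymmetry with $Q=Q_4$ and $\gamma\ne3$.

Since $Te_s=-P_su_1$, the last equation of (2) would give
$$T\big(\mu+\tfrac{\gamma+1}2te_s\big)=\tfrac{\gamma+1}2e_s-vP_s .$$
By Lemma 1, the right side is independent of $v$. Since $vP_{vs}=-\gamma P_s$, its $v$-derivative is $\frac{\gamma-3}2P_s$. As $P_s\not\equiv0$, this forces $\gamma=3$.

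**Part (c).** The listed triples satisfy (5) by substitution. Conversely, let $(\xi,\nu,\Omega)$ satisfy (5). By Lemma 3, $\xi$ has acoustic order at most $0$.

The fields $\partial_t$, $\partial_x$ and $t\partial_x+\partial_u$ commute with $L$ and kill the right side of (5). They therefore map $\xi$ into $\ker L$. By Lemma 4,
$$\xi=\xi^0(t,x,u)+\xi^1(p,s,s_1,\dots).$$
The quadratic terms in (10) give $\xi^0_{uu}=(c^2\xi^1_p)_p=C$, a constant. Thus $c^2\xi_p=Cp+\zeta$ with $\zeta\in\mathcal I$. Adding a trivial triple, we may assume $\zeta=0$.

Put $\Pi=c^2(X_0\xi+\nu V-V_s\cdot\Omega)$. The remaining terms of (5) give
$$\xi_{ux}=0,\qquad \xi_x+2\xi_{tu}+\Pi_p=\nu,\qquad T_0^2\xi^0=X_0\Pi.\tag{11}$$
By the last equation, $\Pi$ is independent of all $s_j$. By the second, $\nu$ is then constant.

The function $\xi_x\in\ker L$ is independent of $u$, so $\xi_x=\beta+\beta't$ with constants $\beta,\beta'$. Hence $\Pi_x=0$ and $\Pi_t=\beta'K$. The last equation of (11) becomes $\xi_{tt}=-2\beta'u$. The $t$-derivative of the second equation then gives $\beta'(K_p-3)=0$. Also $\beta'K_s=\Pi_{ts}=0$. So if $\beta'\ne0$ the law is cubic, and we subtract $\beta'(Q_5,0,0)$.

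Now $\xi_{tt}=\xi_{tx}=0$, so $\xi_t\in\langle1,u\rangle$. After subtracting multiples of the boost, the dilation and the time translation, we have
$$\xi=\beta x+\tfrac12Cu^2+\xi^1$$
with a new constant $\beta$. Put $k_1=\beta+\nu$ and $k_2=\beta-\nu$. By (11), $\Pi=-(k_2p+k_3)$ for a constant $k_3$. This says
$$(k_2p+k_3)V_p+V_s\cdot\Omega=k_1V+X_0\xi^1 .$$
Differentiate in $p$ and in $s_1^\alpha$, using $\xi^1_p=-CpV_p$:
$$V_{ps}\cdot\Omega_{s_1^\alpha}=-C\,p\,V_{ps^\alpha}.$$
If $C\neq0$, the span of the functions $p\mapsto V_{ps^\alpha}$ is invariant under multiplication by $p$. This is impossible for a nonzero finite-dimensional space of continuous functions on an interval. So $C=0$ and $\xi^1=\eta\in\mathcal I$, which proves (6).

For the last assertion, note that a solution of (6) with $\eta=0$ and $\Omega=\Omega(s)$ is the point symmetry $\beta(x\partial_x+u\partial_u)+k_1v\partial_v+\Omega\cdot\partial_s$. Two solutions with the same $k_i$ differ by a material symmetry. So it suffices to find a point solution with the given $k_i$.

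Freeze all $s_j$ with $j\ge1$ in (6). Then $\Omega$ and $X\eta$ become functions $\Omega'(s)$ and $\epsilon(s)$. If $\eta$ is constant, $\Omega'$ is the required solution. If $\eta$ has $s$-order $N\ge0$, differentiating (6) in $s_{N+1}$ and freezing gives, near a generic point, a vector $\Omega''(s)$ with $V_s\cdot\Omega''=1$. Then $\Omega'-\epsilon\Omega''$ is the required solution. ∎

## 6. Proof of Theorem 2

By the independence assumption, the $p$-derivative of (6) determines $\Omega$ as a function of $s$. Then $X\eta$ depends only on $s$, so $\eta$ is constant. Hence all symmetries are point symmetries.

Next we show that $\ker T|_{\mathcal M}=0$. Let $\Theta=\sum_j\Theta_j\cdot X^j(\lambda,Q,\mu)$ satisfy $T\Theta=0$. For each $f\in\mathcal I$, the density $\rho f\Theta$ is conserved by the adjoint system (2). Integration by parts and Green's formula show that
$$(v\,\delta\rho,\ \delta u,\ \delta s)=\sum_j(-X)^j(f\Theta_j)$$
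is a symmetry. If $\Theta\ne0$ and $f=s^1_N$ with $N$ large, this symmetry has order greater than one, a contradiction.

A Noether operator is therefore a triple $(\xi,0,0)$ with $\xi\in\mathcal M$ and $L\xi=0$. Let $\mathcal M'$ be the span of the $X^jQ$ and $X^jTQ$. It is stable under $T$ and $X$, because $LQ=0$. By (2), the quotient $\mathcal M/\mathcal M'$ is free on $\lambda$ and the $X^j\mu^\alpha$, and
$$T\lambda\equiv0,\qquad T\mu\equiv0,\qquad X\lambda\equiv s_1\cdot\mu\pmod{\mathcal M'}.\tag{12}$$
If the top term of $\xi$ modulo $\mathcal M'$ is $g\cdot X^N\mu$, that of $L\xi$ is $-c^2g\cdot X^{N+2}\mu$. If it is $g\lambda$, that of $L\xi$ is $-c^2g\,s_1\cdot X\mu$. Hence $\xi\in\mathcal M'$.

The module $\mathcal M'$ has the basis $Q$, $\hat a_j=X^{j-1}D_-Q$, $\hat b_j=X^{j-1}D_+Q$ $(j\ge1)$. The equation $LQ=0$ gives
$$D_+\hat a_1=\frac{D_-c}{2c}(\hat a_1-\hat b_1).$$
By induction, $D_+\hat a_j$ involves only indices at most $j$, and its $\hat a_j$-coefficient is $D_+c/(2c)-jXc$. These are the analogues of (i) and (ii), with $j$ in place of $j+1$.

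Suppose the top index in $\xi$ is $n\ge1$, and let $g$ be the coefficient of $\hat a_n$. The computation (9) now gives $D_+(cg)=n(Xc)\,cg$, so $g=0$ by Lemma 2. The same holds for $\hat b_n$, a contradiction. Thus $\xi=gQ$. Finally,
$$0=L(gQ)=(Lg)Q+2(Tg)TQ-2c^2(Xg)XQ$$
shows that $g$ is constant. ∎

## 7. Proof of Theorem 3

Here $c=c(p)$. So $T$ commutes with each $\partial_{s_j}$, and with freezing any of the $s_j$ at their base values.

**(a)** If $Q$ has $s$-order $N\ge0$, the coefficient of $s_{N+2}$ in $LQ$ is $-c^2Q_{s_N}$. For $Q\in\mathcal B$, the coefficient of $s_1$ is $-c^2\phi_sQ_x$.

**(b)** Suppose $B$ has $s$-order $N\ge0$. Then $TA_{s_{N+1}}=B_{s_N}$. Freeze the $s_j$ with $j>N$, and integrate in $s_N$ along the segment from its base value. This writes $B$ as $Tf$ plus a function of lower $s$-order. So we may assume $B\in\mathcal B$.

If $\phi_s\ne0$, differentiate $TA=XB$ in $s$ and freeze. This gives $B_x=TC$ with $C\in\mathcal B$. Subtracting the trivial current with $f=\int C\,dx$, we get $B\in\mathcal B'$.

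In both cases we now have $XB\in\mathcal B$. So $A$ differs from its frozen version by an element of $\ker T=\mathcal I$, and we may assume $A\in\mathcal B$. If $\phi_s\ne0$, then $TA_x=0$, so $A_x$ is constant. Adding a multiple of $(tu-x,-tp)$ gives $A\in\mathcal B'$.

For each $k\neq0$ and each nonzero solution $g(p)$ of $(c^2g')'=k^2g$, the current $(e^{ku}g,\,-k^{-1}e^{ku}c^2g')$ is conserved and has $Q=ke^{ku}g$. So the quotient is infinite-dimensional.

**(c)** Necessity follows by freezing the $s_j$ in (2). Conversely, the conditions provide $\lambda,\mu$ satisfying the first and third equations of (2). By (3), the defect in the second equation lies in $\mathcal I$. It can be absorbed into $\mu^1$, since $s^1_1\ne0$.

**(d)** Put $\theta=\nu\phi-\phi_s\cdot\Omega\in\mathcal I$. Then (5) reads
$$L\xi=X\big(c^2(\nu V_0+\theta)\big)-\nu p_1 .$$
Adding trivial and material triples allows the change
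$$(\xi,\nu,\theta)\mapsto(\xi+\zeta V_0+\eta,\ \nu-X\zeta,\ \theta-X\eta),\qquad\zeta,\eta\in\mathcal I,$$
where we take $\eta=0$ if $\phi\equiv0$.

Suppose $N\ge1$, the functions $\nu,\theta$ have $s$-order at most $N$, and $\xi$ has $s$-order at most $N-1$. The coefficient of $s_{N+1}$ gives
$$\xi_{s_{N-1}}+\nu_{s_N}V_0+\theta_{s_N}=0 .$$
Fix two sets of values of $t,x,u_j,p_j$ with different values of $p$. Define $\zeta,\eta\in\mathcal I$ by requiring $\xi+\zeta V_0+\eta=0$ at both. Then $\zeta_{s_{N-1}}=\nu_{s_N}$ and $\eta_{s_{N-1}}=\theta_{s_N}$, so the change above lowers $N$. If $\phi\equiv0$, then $\theta=0$, and we may replace $\eta$ by $0$.

We arrive at $\xi\in\mathcal B$, $\nu=\nu(s)$ and $\theta=\theta(s)$. The coefficient of $s_1$ gives
$$\phi_s\xi_x+\nu_sV_0+\theta_s=0 .$$
If $\phi\equiv0$, then $\nu$ is constant, and the dilation removes it. If $\phi_s\ne0$, then $\xi_x=-(k_1V_0+k_2)$, $\nu=k_1\phi+k_0$ and $\theta=k_2\phi+k_3$ with constants $k_i$. The dilation removes $k_0$. Substitution in (5) gives the stated equation for $\xi^0$. ∎

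## 8. Proof of Theorem 4

Here $c=p=\rho=e^{2(y+z)}$. With $a_1,b_1$ as in Section 4, we have $D_y=-2(pa_1)^{-1}D_-$ and $D_z=-2(pb_1)^{-1}D_+$. Formula (10), applied to functions of $(u,p)$, gives
$$L=\tfrac14p^2a_1b_1(Y\bar Y-1).$$
Conjugation by $p^{1/2}$ turns $Y\bar Y-1$ into the Klein–Gordon operator $D_yD_z-1$. Put $q=x-(u+1)t$. In this normalization, we use two published results.

- The functions $y,z,Y^jq$ $(j\in\mathbb Z)$ are coordinates for $\mathcal B$ [1, §§2–3].
- The solutions of $L\xi=0$ in $\mathcal B$ are the functions $f(y,z)+Rq$ with $Y\bar Yf=f$ and $R\in\mathcal U$, and $R$ is unique [2].

They have the following consequence.

**(F)** *Suppose $L\Lambda=0$ and the symbols $Y^j\Lambda$ are free over $\mathcal F$. If $L\sum f_jY^j\Lambda=0$, then $\sum f_jY^j\in\mathcal U$. In particular, the $f_j$ are polynomials in $y,z$.*

Indeed, substitute $\Lambda=Y^Nq$. By Theorem 3(a), $\sum f_jY^{j+N}q=f(y,z)+Rq$. For large $N$, none of the $f_j$ depends on the coordinates $Y^{i+N}q$ occurring in the sum. Differentiation in these coordinates shows that $f_j=f_j(y,z)$. Hence $\sum f_jY^j=RY^{-N}$.

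**Part (a).** System (2) gives $T\mu=0$, $T\lambda=-X(pQ)$, and
$$D_y\lambda=(Y+1)Q+2a_1^{-1}\mu\cdot s_1,\qquad D_z\lambda=-(\bar Y+1)Q-2b_1^{-1}\mu\cdot s_1.\tag{13}$$

We first find $\ker T|_{\mathcal M}$. Suppose $T$ kills $g\lambda+\sum g_j\cdot X^j\mu+\Theta$, where $\Theta\in\mathcal M'$. By (12), $g$ and the entries of the $g_j$ lie in $\mathcal I$. Then $T\Theta=gX(pQ)$. On $\mathcal M'$, the operator $T$ raises the number of derivatives of $Q$ by exactly one. So $\Theta=hQ$. The coefficient of $TQ$ gives $h=0$, and then $g=0$. Thus $\ker T|_{\mathcal M}$ consists of the sums $\sum g_j\cdot X^j\mu$ with coefficients in $\mathcal I$.

Equation (5) now reads $L\xi=pX\nu$. Suppose the top term of $\xi$ modulo $\mathcal M'$ is $g\cdot X^N\mu$. The coefficient of $X^{N+2}\mu$ shows that $pg\in\mathcal I^r$. So the trivial triple with $\zeta=pg\cdot X^N\mu$ removes this term. We may therefore assume $\xi\equiv g\lambda$ modulo $\mathcal M'$. The coefficient of $X\mu$ gives $pg\in\mathcal I$.

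Pass to the quotient of $\mathcal M$ in which $\mu=0$, and put $\Lambda=(\lambda-Q)/2$. By (13),
$$(Y-1)\Lambda=Q,\qquad (\bar Y-1)\Lambda=-\bar YQ .$$
Hence $L\Lambda=0$, the $Y^j\Lambda$ form a basis of the quotient, and each $Y^j\Lambda$ has $\lambda$-coefficient $\frac12$. In the quotient $L\xi=0$, so (F) shows that $g$ is a polynomial in $y,z$. Since $e^{2(y+z)}g\in\mathcal I$, we get $g=0$.

So $\xi\in\mathcal M'$. Then $pX\nu=L\xi\in\mathcal M'$ forces $\nu=0$, and (F) gives $\xi=RQ$. Conversely, all triples $(RQ,0,\mathsf P\mu)$ satisfy the determining equations, and no nonzero one is trivial.

**Part (b): skew-adjointness.** By (2) and (4), the pairing of $(\lambda',Q',\mu')$ with $\mathfrak N_{R,\mathsf P}(\lambda,Q,\mu)$ is
$$\int\omega(Q',RQ)+\int\mu'\cdot\mathsf P\mu\ \rho\,dx,$$
where $\omega$ is the closed skew-symmetric form
$$\omega(Q',Q)=(Q'TQ-QTQ')\,\rho(dx-u\,dt)+c^2(Q'XQ-QXQ')\,dt .$$
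With $\psi=p^{1/2}Q$ and $\psi'=p^{1/2}Q'$, this form equals
$$(\psi'D_z\psi-\psi D_z\psi')\,dz-(\psi'D_y\psi-\psi D_y\psi')\,dy .$$
Its Lie derivatives along $D_y$ and $yD_y-zD_z$ are $\omega(RQ',Q)+\omega(Q',RQ)$ with $R=Y$ and $R=J$, respectively. These are exact by Cartan's formula. Hence $\int\omega(Q',RQ)=\int\omega(R^*Q',Q)$ for all $R\in\mathcal U$.

The adjoint of $\mathfrak N_{R,\mathsf P}$ is therefore $\mathfrak N_{-R^*,\mathsf P^\dagger}$, where $X^\dagger=-X$. By uniqueness in (a), skew-adjointness means $R^*=R$ and $\mathsf P^\dagger=-\mathsf P$.

**Part (b): the Jacobi identity.** Assume skew-adjointness, and let $Z_F$ be the flow of a functional $F$. The Jacobi identity is equivalent to the vanishing of
$$\mathcal J(F,G)=[Z_F,Z_G]+Z_{\{F,G\}},$$
and $\mathcal J$ is a bidifferential operator in the gradients of $F$ and $G$ [12, §7.1]. We test it on two families of conserved functionals.

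1. Let $f(y,z)$ solve $Y\bar Yf=f$. With $Q=f$ and $\mu=0$, system (13) has a solution $\lambda(y,z)$, determined up to an arbitrary constant. It satisfies $\lambda_u=(\rho f)_\rho$, so $(\lambda,\rho f,0)$ is the gradient of a functional $F_f$ with density depending on $(\rho,u)$. Its flow is $(Rf,0,0)$.
2. For $A\in\mathcal I$, let $G_A=\int\rho A\,dx$. It has $Q=0$ and $\mu=\mathsf E_sA$. Its flow is $(0,0,\mathsf P\mathsf E_sA)$.

At any point, the gradients of the sums $F_f+G_A$ have arbitrary finite jets. For $\lambda$ this is clear. For the $Y^jQ$, use combinations of $f=e^{(k-1)y+(1/k-1)z}$, which satisfy $Yf=kf$. For the $X^j\mu$, use $A=A(s)$ and $s^1_1\ne0$.

A triple $(\xi,0,\Omega)$ is equivalent, by adding $\xi D_x$, to the vector field that commutes with $T,X$ and sends $(t,x,s)$ to $(0,\xi,\Omega)$. The field of $(\xi(u,p),0,0)$ sends $\xi'(u,p)$ to
$$-p_1(\xi_u\xi'_u+c^2\xi_p\xi'_p)-c^2u_1(\xi_p\xi'_u+\xi_u\xi'_p),$$
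which is symmetric in $\xi,\xi'$. So the flows of the $F_f$ commute with each other. They also commute with the flows of the $G_A$, which act only on the $s_j$.

Moreover, $\{F_f,G_A\}=0$. Also $\{F_f,F_g\}=\int\omega(f,Rg)=0$, because $\omega(f,Rg)$ is a closed form on the $(y,z)$-plane. Thus $\mathcal J$ vanishes on the pairs $(F_f,F_g)$ and $(F_f,G_A)$. On the pairs $(G_A,G_{A'})$ it is exactly the corresponding expression for $\mathsf P$. Since the jets are arbitrary, $\mathcal J=0$ if and only if $\mathsf P$ is Hamiltonian.

**Part (c).** If $R=0$, the flows do not change $\rho$ or $u$, so there is no Hamiltonian.

Let $R=\sum_{j=l}^kf_j(y,z)Y^j$, where $f_k$ and $f_l$ are nonzero polynomials. Left multiplication by $Y$ shifts the top index by $1$ and preserves the top coefficient. Left multiplication by $\bar Y$ shifts the bottom index by $-1$ and preserves the bottom coefficient. These operations are mutually inverse, so each $Y^iR$ has the extreme terms $f_kY^{k+i}$ and $f_lY^{l+i}$.

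Note that $u=2(y-z)$ satisfies $Y\bar Yu=u$. Where $f_kf_l\neq0$, the equations
$$Y^i(Rf-u)=0,\qquad i\in\mathbb Z,$$
express all the $Y^jf$ through those with $l\le j<k$, which remain free. They define a finite-dimensional submanifold of the prolongation of $Y\bar Yf=f$, tangent to $D_y$ and $D_z$. By the Frobenius theorem there is a local solution $f$ of $Y\bar Yf=f$, $Rf=u$. The flow of $F_f$ is then $(u,0,0)$, which is system (1). ∎
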